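\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E(\kappa,\tau)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Complete flat surfaces in the Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete flat surface in a non-round Berger sphere is a Hopf cylinder if its mean curvature is bounded, or if it is not simply connected. On the other hand, we show that each of these spheres contains complete flat planes which are everywhere transverse to the Hopf fibres. We also decide which of these statements hold in the Heisenberg group and in $\widetilde{\mathrm{SL}}_2(\R)$.
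\end{abstract}

\maketitle

\section{Introduction}

In the Euclidean space $\R^3$ a surface is called {\em flat} if its Gauss curvature vanishes. Locally there are many kinds of flat surfaces, but the {\em cylinder theorem} of Pogorelov and Hartman--Nirenberg (see \cite{HN,Ma}) says that a complete one is a cylinder over a plane curve. The round sphere $\mathbb S^3$ behaves differently. The preimages of curves under the Hopf map are flat (see \cite{Pi}), but Bianchi's construction yields many other complete examples, including tori (see \cite{Ki,Sp}).

It is natural to ask which behaviour prevails when the length of the Hopf fibres is changed, that is, in the Berger spheres. These belong to the family $\E$ of simply connected homogeneous $3$-manifolds with $4$-dimensional isometry group. The space $\E$ has a Riemannian submersion onto the simply connected surface of constant curvature $\kappa$. Its fibres are the orbits of a unit Killing field $\xi$, which satisfies $\overline\nabla_Y\xi=\tau\,Y\times\xi$. Throughout the paper we assume that
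$$
\tau>0\,,\qquad c:=\kappa-4\tau^2\neq0\,.
$$
The sign of $\tau$ depends only on the orientation. Thus $\E$ is a non-round Berger sphere if $\kappa>0$, the Heisenberg group if $\kappa=0$, and $\widetilde{\mathrm{SL}}_2(\R)$ if $\kappa<0$. A surface which is everywhere tangent to $\xi$ is called a {\em Hopf cylinder}. It is flat and, if complete, it covers the preimage of a curve of the base.

Surfaces of constant Gauss curvature in these spaces have been studied under various additional assumptions: rotational symmetry in the Heisenberg group, by Caddeo--Piu--Ratto (\cite{CPR}); rotational symmetry in the Berger spheres, by Torralbo--Van der Veken (\cite{TV}); constant mean curvature, by Espinar--Rosenberg (\cite{ER}). The closest result to ours is due to Torralbo--Urbano (\cite[Theorem 1]{TU}). They proved, by means of an integral formula, that the only {\em compact} flat surfaces are the Hopf tori. As far as we know, it has remained open whether the cylinder theorem holds for complete flat surfaces in a Berger sphere.

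In this paper we settle this question. Surfaces are smooth, connected and immersed.\vspace{3mm}

\noindent{\bf Theorem~\ref{main}.}
{\em In the space $\E$, with $\tau\neq0$ and $\kappa\neq4\tau^2$, the following hold.
\begin{itemize}
\item[(i)] A complete flat surface which is not simply connected is a Hopf cylinder.
\item[(ii)] If $\kappa>0$, a complete flat surface with bounded mean curvature is a Hopf cylinder.
\item[(iii)] There exist isometric immersions of the Euclidean plane into $\E$ which are everywhere transverse to $\xi$.
\end{itemize}}
\vspace{2mm}

Hence the unrestricted cylinder theorem is false in every Berger sphere. In the non-round ones, however, a counterexample must be a plane with unbounded mean curvature. The condition $\kappa>0$ in (ii) is sharp, as Example~\ref{ex} shows.

\section{Flat surfaces}

Let $M$ be an oriented surface in $\E$, with unit normal $N$, shape operator $A$ and Levi-Civita connection $\nabla$, and let $J$ be the rotation by $\pi/2$ in $TM$. We write
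$$
\xi=T+\nu N\,,\qquad |T|^2+\nu^2=1\,,
$$
where $T$ is tangent to $M$ and $\nu$ is the {\em angle function}. The Hopf cylinders are the surfaces with $\nu\equiv0$. For all tangent fields $Y,Y'$ we have (see \cite{Da})
\begin{gather}
\nabla_YT=\nu\,(A-\tau J)Y\,,\qquad Y\nu=-\langle (A-\tau J)Y,T\rangle\,,\label{T}\\
K=\det A+\tau^2+c\,\nu^2\,,\label{gauss}\\
(\nabla_YA)Y'-(\nabla_{Y'}A)Y=c\,\nu\,\big(\langle Y',T\rangle Y-\langle Y,T\rangle Y'\big)\,.\label{codazzi}
\end{gather}
Conversely, suppose that a simply connected oriented Riemannian surface carries a field $A$ of symmetric operators, a vector field $T$ and a function $\nu$ which satisfy $|T|^2+\nu^2=1$ and \eqref{T}--\eqref{codazzi}. By Daniel's theorem \cite[Theorem~4.3]{Da}, it has an isometric immersion into $\E$ with these data. Reversing the orientation of $M$ changes the signs of $J$, $A$ and $\nu$, and leaves $T$ unchanged.

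We fix $\nu_0\in(0,1/2]$ with $|c|\,\nu_0^2\le\tau^2/2$. For $|\nu|\le\nu_0$ we consider the smooth even functions
$$
k(\nu)=\sqrt{\tau^2+c\,\nu^2}\,,\qquad m(\nu)=\frac{c}{k+\tau}\,.
$$
Note that $k-\tau=m\nu^2$, that $m$ has the sign of $c$, and that $m(0)=c/(2\tau)$. In positive Euclidean coordinates $(x,y)$ on a flat surface we write $T=(T_1,T_2)$ and $\curl T=\partial_xT_2-\partial_yT_1$.

\begin{lemma}\label{basic}
Let $M$ be an oriented flat surface in $\E$. Then:
\begin{itemize}
\item[(i)] the field $T$ satisfies
\begin{equation}\label{flat}
\curl T=-2\tau\nu\,,\qquad \det\nabla T=-c\,\nu^4\,;
\end{equation}
\item[(ii)] on $\{|\nu|<\nu_0\}$ there are two transverse smooth line fields, locally spanned by unit vectors $e_1,e_2$ with $Ae_1=kJe_1$ and $Ae_2=-kJe_2$;
\item[(iii)] setting $\zeta_i=\langle e_i,JT\rangle$, we have
\begin{align}
\nabla_{e_1}T&=m\nu^3\,Je_1\,,& e_1\nu&=m\nu^2\,\zeta_1\,,\label{one}\\
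\nabla_{e_2}T&=-(k+\tau)\,\nu\,Je_2\,,& e_2\nu&=-(k+\tau)\,\zeta_2\,;\label{two}
\end{align}
\item[(iv)] $|e_2\zeta_1|\le C_0|\nu|$, where $C_0$ depends only on $\kappa$ and $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $A$ is symmetric, \eqref{gauss} gives $\det(A-\tau J)=\det A+\tau^2=-c\,\nu^2$, and (i) follows from \eqref{T}. The operator $J^{-1}A$ has trace zero and determinant $-k^2$, which gives (ii). Item (iii) is \eqref{T} for $Y=e_1$ and $Y=e_2$. To prove (iv), we differentiate the relations in (ii):
\begin{align*}
(\nabla_{e_1}A)e_2&=-(e_1k)\,Je_2-(A+kJ)\nabla_{e_1}e_2\,,\\
(\nabla_{e_2}A)e_1&=(e_2k)\,Je_1-(A-kJ)\nabla_{e_2}e_1\,.
\end{align*}
The operators $A+kJ$ and $A-kJ$ are adjoint to each other, and they send $e_1$ to $2kJe_1$ and to $0$ respectively. Hence the scalar product of \eqref{codazzi} with $e_1$ reads
$$
2k\,\langle\nabla_{e_2}e_1,Je_1\rangle=(e_1k)\,\langle Je_2,e_1\rangle+c\,\nu\,\big(\langle e_2,T\rangle-\langle e_1,T\rangle\langle e_1,e_2\rangle\big)\,.
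$$
By \eqref{one} we have $e_1k=O(\nu^3)$, so $\nabla_{e_2}e_1=O(\nu)$. Together with \eqref{two}, this proves (iv).
\end{proof}

On a compact surface, integration of the second equation in \eqref{flat} gives $\int\nu^4=0$. This is the argument of \cite{TU}. The system \eqref{flat} is also sufficient for the existence of a flat surface.

\begin{lemma}\label{converse}
Let $T$ be a smooth vector field on the Euclidean plane with $|T|<1$, and put $\nu=\sqrt{1-|T|^2}$. If \eqref{flat} holds, then there is an isometric immersion of the plane into $\E$ with angle function $\nu$.
\end{lemma}

\begin{proof}
Put $B=\nu^{-1}\nabla T$ and $A=B+\tau J$. Then \eqref{T} holds. By \eqref{flat}, $A$ is symmetric and \eqref{gauss} holds with $K=0$. The second derivatives of $T$ are symmetric, so
\begin{align*}
\nu\big((\nabla_YB)Y'-(\nabla_{Y'}B)Y\big)&=\langle BY,T\rangle BY'-\langle BY',T\rangle BY\\
&=\det B\,\big(\langle Y,T\rangle Y'-\langle Y',T\rangle Y\big)\,.
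\end{align*}
As $\det B=-c\,\nu^2$, this is \eqref{codazzi}, and Daniel's theorem applies.
\end{proof}

We first deal with flat cylinders. The following proof adapts the integration by parts used by Heinz \cite{He} for graphs of negative curvature in $\R^3$.

\begin{proposition}\label{cyl}
Every isometric immersion of a flat cylinder $\R\times(\R/L\mathbb Z)$ into $\E$ satisfies $\nu\equiv0$.
\end{proposition}

\begin{proof}
Consider the functions
$$
I(x)=\int_0^LT_2\,\partial_yT_1\,dy\,,\qquad S(x)=\frac12\int_0^LT_2^2\,dy\in[0,L/2]\,.
$$
From \eqref{flat} and an integration by parts we obtain
$$
I'=c\int_0^L\nu^4\,dy\,,\qquad I=S'+2\tau\int_0^L\nu\,T_2\,dy\,.
$$
Thus $I$ is monotone and, by H\"older's inequality,
\begin{equation}\label{heinz}
|I-S'|\le C\,|I'|^{1/4}.
\end{equation}
Suppose that $I(x_0)\neq0$. For one choice of the sign, the function $\phi(r)=|I(x_0\pm r)|$ is positive and nondecreasing on $[0,\infty)$. We integrate \eqref{heinz} over the interval which corresponds to $[r,r+d]$, with $d=L/\phi(r)$. This gives
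$$
L=d\,\phi(r)\le \frac L2+C\,d^{3/4}\big(\phi(r+d)-\phi(r)\big)^{1/4}.
$$
Therefore $\phi(r+d)\ge\phi(r)+c_1\phi(r)^3$ for a constant $c_1>0$. Now put $r_0=0$ and $r_{j+1}=r_j+L/\phi(r_j)$. The numbers $\phi(r_j)$ grow at least geometrically, so the sequence $r_j$ converges. This contradicts the continuity of $\phi$. Hence $I\equiv0$, and so $\nu\equiv0$.
\end{proof}

Next we consider planes with bounded mean curvature. We denote by $X$ the position vector of $\R^2$, and by $D_R$ the closed disc of radius $R$ centred at the origin.

\begin{proposition}\label{bounded}
Consider an isometric immersion of $\R^2$ into $\E$ with bounded mean curvature and $\nu\not\equiv0$. Then $\nu$ has no zeros, $T$ is a diffeomorphism of $\R^2$ onto the open unit disc, and $\kappa\le0$.
\end{proposition}

\begin{proof}
By \eqref{gauss} the operator $A$ is bounded. Hence, by \eqref{T}, the function $\nu$ is Lipschitz and $|\nabla T|\le C|\nu|$. We choose the orientation so that $\{\nu>0\}$ is not empty, and we let $U$ be one of its components. We denote by $\sigma$ the sign of $c$.

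\smallskip
{\em Step 1. The field $T$ maps $U$ diffeomorphically onto the open unit disc.}
Put $E(R)=\int_{D_R}\nu^4$, which is positive for large $R$. By \eqref{flat} and Stokes' theorem,
$$
|c|\,E(R)=\Big|\int_{\partial D_R}T_1\,dT_2\Big|\le C\int_{\partial D_R}|\nu|\le C\,R^{3/4}E'(R)^{1/4}.
$$
Thus $-(E^{-3})'\ge C^{-1}R^{-3}$ for large $R$, and integration over $[R,\infty)$ gives $E(R)\le CR^{2/3}$. It follows that, for every $t>0$, there are arbitrarily large circles $\partial D_R$ on which $|\nu|<t$. Indeed, otherwise the Lipschitz bound on $\nu$ would give a positive lower bound for $E'(R)$ for all large $R$.

Fix $X_*\in U$. For $0<t<\nu(X_*)$, let $V_t$ be the component of $\{\nu>t\}$ which contains $X_*$. We have just seen that $V_t$ is bounded, and $\nu=t$ on its boundary. By \eqref{flat}, $T$ is then a proper local diffeomorphism of $V_t$ to the open disc of radius $\sqrt{1-t^2}$. So it is a covering, and hence a diffeomorphism. Since $U$ is the increasing union of the $V_t$ as $t\to0$, the claim follows. In particular, $U\cap\{\nu\ge t\}$ is compact for every $t>0$.

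\smallskip
{\em Step 2. Outside a bounded part of $U$, the function $|\zeta_1|$ is bounded away from zero.}
Write $e_2=\cos\omega\,e_1+\sin\omega\,Je_1$. Applying $A-kJ$, we find $2k\le|\sin\omega|\,(|A|+k)$. Moreover $|\zeta_1|+|\zeta_2|\ge|T|\,|\sin\omega|$. So there is $\delta>0$ such that
\begin{equation}\label{angle}
|\zeta_1|+|\zeta_2|\ge4\delta\qquad\text{on }\{|\nu|<\nu_0\}\,.
\end{equation}
Take $0<t<\min\{\nu_0,\ \delta/C_0,\ 2\delta\tau\}$. Let $K_t$ be a closed disc which contains all the points at distance at most $1$ from $U\cap\{\nu\ge t\}$. We claim that
\begin{equation}\label{trans}
|\zeta_1|\ge\delta\qquad\text{on }U\setminus K_t\,.
\end{equation}
Suppose that $|\zeta_1|<\delta$ at a point of $U\setminus K_t$. Then $e_2\nu\neq0$ there, by \eqref{two} and \eqref{angle}. We follow the integral curve of $e_2$ from this point, in the direction in which $\nu$ increases, for a length at most $1$. As long as the curve stays in $U$ we have $0<\nu<t$ on it. Then $|\zeta_1|\le2\delta$ by Lemma~\ref{basic}(iv), so $|\zeta_2|\ge2\delta$, and $\nu$ increases at rate at least $2\delta\tau$. Hence the curve stays in $U$ for the whole length $1$, and at its end $\nu>2\delta\tau>t$. This is a contradiction.

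\smallskip
{\em Step 3. Integration along $e_1$.}
In this step the constants $C$ do not depend on $t$. By \eqref{one} and \eqref{trans}, we can orient $e_1$ on $U\setminus K_t$ so that $\sigma\zeta_1\ge\delta$. Then
$$
e_1(1/\nu)=-m\,\zeta_1\le-C^{-1}.
$$
Along the integral curve of $e_1$ from a point $X\in U\setminus K_t$, the positive function $1/\nu$ decreases at a definite rate. So the curve stays in $U$ and reaches $K_t$, at a point $X_0$, after a finite length $l$. By \eqref{one}, the total variation of $T$ along this arc is
$$
\int|m|\,\nu^3\,ds\le\delta^{-1}\int\nu\,d\nu\le Ct^2.
$$
Therefore, if $t$ is small,
$$
\sigma\,\langle JT(X),X_0-X\rangle=\int\sigma\,\langle JT(X),e_1\rangle\,ds\ge(\delta-Ct^2)\,l\ge\frac\delta2\,l\ge\frac\delta2\,|X-X_0|\,.
$$
This has two consequences. First, for a constant $C_t$,
\begin{equation}\label{cone}
-\sigma\,\langle JT(X),X\rangle\ge\frac\delta2\,|X|-C_t\qquad\text{for all }X\in\overline U\,.
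\end{equation}
Second, $l\le2|X-X_0|/\delta$. Since $m=m(0)+O(t^2)$ on the arc, we obtain
\begin{equation}\label{decay}
\frac1{\nu(X)}-\frac1{\nu(X_0)}=\int m\,\langle JT,e_1\rangle\,ds\le\Big(\frac{|c|}{2\tau}+Ct^2\Big)\,|X-X_0|\,.
\end{equation}
After a change of orientation, Steps 1--3 apply also to any component $U'$ of $\{\nu<0\}$. Since $J$ changes sign, they give, for a constant $C'$ depending on $U'$,
\begin{equation}\label{cone2}
\sigma\,\langle JT(X),X\rangle\ge\frac\delta2\,|X|-C'\qquad\text{for all }X\in\overline{U'}\,.
\end{equation}

\smallskip
{\em Step 4. $U$ is the whole plane.}
We call {\em leaves} the maximal integral curves of the line field $e_1$. By \eqref{one}, on a leaf $\nu$ vanishes everywhere or nowhere. In the first case the leaf is defined for all values of the arc length, and $T$ is constant on it. By continuous dependence on the initial point, the boundary of each component of $\{\nu\ne0\}$ is a union of such leaves.

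Suppose that $\partial U\neq\emptyset$, and let $T_0$ be a value of $T$ on $\partial U$. The set $\partial U\cap\{T=T_0\}$ is closed and is a union of leaves. By \eqref{cone}, the linear function $\psi(X)=-\sigma\langle JT_0,X\rangle$ attains its minimum over this set at some point $X_1$. There $\zeta_1=0$, and so $\nabla\nu(X_1)\neq0$ by \eqref{two} and \eqref{angle}. Thus $X_1$ also lies on the boundary of a component $U'$ of $\{\nu<0\}$, and the leaf $\Gamma$ through $X_1$ is contained in $\partial U\cap\partial U'$. Adding \eqref{cone} and \eqref{cone2}, we see that $\Gamma$ is bounded.

The $\omega$-limit set of $\Gamma$ is then a nonempty compact union of leaves, on which $\nu=0$ and $T=T_0$. Let $X_2$ minimize $\psi$ over this set. As before, $\nabla\nu(X_2)\neq0$. So near $X_2$ the zero set of $\nu$ is a single arc of a leaf. As $\Gamma$ returns to this arc for arbitrarily large values of the arc length, it is a simple closed curve through $X_2$. If $\Omega$ is the disc bounded by $\Gamma$, then
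$$
-c\int_\Omega\nu^4=\int_\Gamma T_1\,dT_2=0\,.
$$
Hence $\nu\equiv0$ on $\Omega$, which contradicts $\nabla\nu(X_2)\neq0$. We conclude that $U=\R^2$.

\smallskip
{\em Step 5. $\kappa\le0$.}
By \eqref{cone}, $\langle JT,X\rangle$ does not vanish on large circles, so $T$ has winding number $1$ on them. By Steps 1 and 4, $T$ has exactly one zero, and by \eqref{flat} its index is $-\sigma$. Hence $c<0$.

Since $\nu$ is now positive on the compact set $K_t$, inequality \eqref{decay} gives
$$
\frac1{\nu(X)}\le\Big(\frac{|c|}{2\tau}+Ct^2\Big)|X|+C_t\qquad\text{on }\R^2.
$$
On the other hand, the first equation in \eqref{flat} and $|T|\le1$ imply that $2\tau\int_{D_R}\nu\le2\pi R$. Letting $R\to\infty$ and then $t\to0$, we find $4\tau^2\le|c|=4\tau^2-\kappa$.
\end{proof}

We now prepare the construction of examples. We look for the position vector $X$ and the field $T$ as functions of coordinates $(u,v)$ whose coordinate curves are tangent to $e_1$ and $e_2$. Put
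$$
P=m\nu^3\,,\qquad Q=(k+\tau)\,\nu\,,\qquad F=\frac{m\,Q'}{2k\,(k+\tau)}\,,\qquad G=\frac{P'}{2k\,\nu^2}\,,
$$
where the prime denotes $d/d\nu$. Then $P+Q=2k\nu$, and $F,G$ are smooth even functions of $\nu$. According to \eqref{one} and \eqref{two}, we need $T_u=P\,JX_u$ and $T_v=-Q\,JX_v$. Taking $p=JX_u$ and $w=T_v$ as new unknowns, we are led to the following system for $T,p,w\in\R^2$ and $\nu\in(-\nu_0,\nu_0)$:
\begin{equation}\label{system}
\left\{\begin{aligned}
T_u&=P\,p\,,\\
\nu_u&=-m\nu^2\,\langle T,p\rangle\,,\\
p_v&=\Lambda\,,\\
w_u&=P\,\Lambda-2k\nu\,G\,\langle T,w\rangle\,p\,,
\end{aligned}\right.
\qquad\text{where}\quad \Lambda=G\,\langle T,w\rangle\,p-F\,\langle T,p\rangle\,w\,.
\end{equation}
For a small $\varepsilon>0$ we set
$$
\eta(v)=\sqrt{1-\varepsilon^2}+\varepsilon^3\arctan v\,,\qquad \ell_0=\frac1{m(0)\,\varepsilon^2}\,,\qquad h(v)=\frac1{1+v^2}\,,
$$
and we prescribe on the diagonal $u=v$ the data
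\begin{equation}\label{data}
T=(0,\eta)\,,\qquad \nu=\sqrt{1-\eta^2}\,,\qquad p=(\ell_0,0)\,,\qquad w=(-P\ell_0,\ \varepsilon^3h)\,.
\end{equation}
In the next proposition $C$, and the constants in $O(\cdot)$, depend only on $\kappa$ and $\tau$.

\begin{proposition}\label{global}
If $\varepsilon$ is small enough, the problem \eqref{system}--\eqref{data} has a smooth solution on the whole $(u,v)$-plane. It satisfies $|T|^2+\nu^2=1$ and $T_v=w$. Moreover $p=\ell\,e$, with $e=(\cos\alpha,\sin\alpha)$, and
\begin{equation}\label{estimates}
\begin{gathered}
\ell=\ell_0\,(1+O(\varepsilon^2))\,,\qquad \alpha=O(\varepsilon^4)\,,\\
0<\nu\le\frac{C\varepsilon}{1+|u-v|}\,,\qquad \langle w,Je\rangle=\varepsilon^3h(v)\,(1+O(\varepsilon))\,.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We work in the compact sets $\Delta=\{|u|\le R,\ |v|\le R,\ |u-v|\le d\}$. Each point of $\Delta$ is joined to the diagonal by a horizontal and by a vertical segment contained in $\Delta$. The system is semilinear and in characteristic form, so the standard theory applies (see \cite[Chapter V]{CH}). For fixed $R$, there is a unique smooth solution on $\Delta$ when $d$ is small, and it extends to larger $d$ as long as its values stay in a compact subset of $\{|\nu|<\nu_0\}$.

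The first two equations preserve $|T|^2+\nu^2=1$ and $\nu>0$. Consequently $\nu\nu_v=-\langle T,T_v\rangle$, and
$$
(T_v-w)_u=-2k\nu\,G\,\langle T,T_v-w\rangle\,p\,.
$$
By \eqref{data} we have $T_v=w$ on the diagonal, and hence everywhere.

Write $p=\ell e$, with $\ell=\ell_0$ and $\alpha=0$ on the diagonal. We define $f,\chi,a,b,\rho,\lambda,z$ by
$$
T=\varepsilon f\,e+\chi\,Je\,,\quad w=\varepsilon a\,e+\varepsilon^3b\,Je\,,\quad \nu=\frac\varepsilon\rho\,,\quad \lambda=m\,\varepsilon^2\ell\,,\quad z=fa+\varepsilon\chi b\,.
$$
Let $\mu=\nu P'/P=3+O(\nu^2)$. Then \eqref{system} becomes
\begin{align}
&f_u=\lambda\rho^{-3}+\varepsilon^{-1}\chi\,\alpha_u\,,\qquad \rho_u=\lambda f\,,\qquad \chi_u=-\varepsilon f\,\alpha_u\,,\label{e1}\\
&a_u=-\mu\lambda\rho^{-1}z+\varepsilon^2\lambda\rho^{-3}(Gz-Ffa)+\varepsilon^2b\,\alpha_u\,,\label{e2}\\
&b_u=-\varepsilon^2\lambda\rho^{-3}Ffb-\varepsilon^{-2}a\,\alpha_u\,,\label{e3}\\
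&\ell_v/\ell=\varepsilon^2(Gz-Ffa)\,,\qquad \alpha_v=-\varepsilon^4Ffb\,.\label{e4}
\end{align}
On the diagonal $f=0$, $\rho=1+O(\varepsilon)$, $a=O(1)$ and $b=h(v)$. There we also have $\alpha_u=-\alpha_v=0$. Thus, for small $d$, the inequalities
\begin{equation}\label{boot}
|\ell/\ell_0-1|\le\varepsilon\,,\qquad |\alpha_u|\le\varepsilon^3h(u)
\end{equation}
hold on $\Delta$. We assume \eqref{boot} on some $\Delta$, and we improve it with constants which do not depend on $R$ and $d$. We put $s=u-v$, and we shall use that
\begin{equation}\label{conv}
\int_\R h(u)\,h(u-v)\,du=\frac{2\pi}{4+v^2}\le2\pi\,h(v)\,.
\end{equation}

First we keep $v$ fixed. As $|\varepsilon f|\le1$, the last equation in \eqref{e1} gives $\chi=\sqrt{1-\varepsilon^2}+O(\varepsilon^3)$. Therefore
$$
f^2+\rho^{-2}=\varepsilon^{-2}(1-\chi^2)=1+O(\varepsilon)\,.
$$
In particular $|f|\le2$, $\nu\le2\varepsilon$ and $\lambda=1+O(\varepsilon)$. For $|s|\le1$ we compare \eqref{e1} with the system $f_u=\rho^{-3}$, $\rho_u=f$, and we get
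$$
f=\frac{s}{\sqrt{1+s^2}}+O(\varepsilon)\,,\qquad \rho=\sqrt{1+s^2}+O(\varepsilon)\,.
$$
Since $f_u\ge-\varepsilon^2h(u)$, it follows that $f\ge1/2$ for $s\ge1$ and $f\le-1/2$ for $s\le-1$. Hence
\begin{equation}\label{rho}
C^{-1}(1+|s|)\le\rho\le C\,(1+|s|)\,.
\end{equation}

Let $\bar b$ be the maximum of $|b|$ on the segment of $\Delta$ with the given $v$. In $(\rho^3a)_u$ the two terms $\pm3\lambda\rho^2fa$ cancel, by \eqref{e1} and \eqref{e2}. Since $\mu-3=O(\varepsilon^2\rho^{-2})$, what remains satisfies
$$
|(\rho^3a)_u|\le C\varepsilon^2\rho^{-3}\,|\rho^3a|+C\,\bar b\,\big(\varepsilon\rho^2+\varepsilon^5\rho^3h(u)\big)\,.
$$
By \eqref{rho} and Gronwall's inequality, $|\rho^3a|\le C(1+\varepsilon\bar b\rho^3)$. Thus $|a|\le C(h(s)+\varepsilon\bar b)$. We insert this in \eqref{e3} and integrate, using \eqref{conv}:
$$
|b-h(v)|\le C\varepsilon^2\,\bar b+C\varepsilon\int_\R h(u)\big(h(u-v)+\varepsilon\bar b\big)\,du\le C\varepsilon\,h(v)+C\varepsilon^2\,\bar b\,.
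$$
For small $\varepsilon$ this implies $\bar b\le2h(v)$, and so
\begin{equation}\label{ab}
b=h(v)\,(1+O(\varepsilon))\,,\qquad |a|\le C\big(h(u-v)+h(v)\big)\,.
\end{equation}

Now we keep $u$ fixed. By \eqref{ab}, $\int(|a|+|b|)\,dv\le C$, so the first equation in \eqref{e4} yields $\ell/\ell_0=1+O(\varepsilon^2)$. Since $F$ is even in $\nu$, we obtain from \eqref{e1}, \eqref{e3}, \eqref{rho} and \eqref{ab} that
$$
|F_u|\le Ch(s)\,,\qquad |f_u|\le C\big(h(s)+h(u)\big)\,,\qquad |b_u|\le C\big(h(s)\,h(v)+h(u)\,|a|\big)\,.
$$
Differentiating the second equation in \eqref{e4}, we then have
$$
|\alpha_{uv}|\le C\varepsilon^4\big(h(u-v)\,h(v)+h(u)\,h(v)+h(u)\,|a|\big)\,.
$$
Integration in $v$ from the diagonal, together with \eqref{conv}, gives $|\alpha_u|\le C\varepsilon^4h(u)$. Hence also $\alpha=O(\varepsilon^4)$.

For small $\varepsilon$ we have strictly improved both inequalities in \eqref{boot}. We have also confined the solution to a fixed compact subset of $\{|\nu|<\nu_0\}$. By continuity in $d$, the solution exists and satisfies these estimates on the whole square $[-R,R]^2$. Since $R$ is arbitrary, the proposition follows.
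\end{proof}

\section{The main result}

We can now combine the three propositions.

\begin{theorem}\label{main}
In the space $\E$, with $\tau\neq0$ and $\kappa\neq4\tau^2$, the following hold.
\begin{itemize}
\item[(i)] A complete flat surface which is not simply connected is a Hopf cylinder.
\item[(ii)] If $\kappa>0$, a complete flat surface with bounded mean curvature is a Hopf cylinder.
\item[(iii)] There exist isometric immersions of the Euclidean plane into $\E$ which are everywhere transverse to $\xi$.
\end{itemize}
\end{theorem}

\begin{proof}
A complete flat surface is the quotient of $\R^2$ by a group of isometries which acts freely. The square of a nontrivial element of this group is a nontrivial translation. So, if the surface is not simply connected, it is covered by a flat cylinder, and (i) follows from Proposition~\ref{cyl}. Item (ii) follows from Proposition~\ref{bounded}, applied to the universal covering.

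To prove (iii), take the solution given by Proposition~\ref{global}. From \eqref{system} and $P+Q=2k\nu$ we get
$$
Q\,\Big(p_v+\big(w/Q\big)_u\Big)=2k\nu\,\big(\Lambda-G\,\langle T,w\rangle\,p\big)+\frac{m\,\nu\,Q'}{k+\tau}\,\langle T,p\rangle\,w=0\,.
$$
Thus there is a smooth map $Z=(x,y)\colon\R^2\to\R^2$ with
$$
Z_u=p\,,\qquad Z_v=-w/Q\,,\qquad Z(0,0)=0\,.
$$

We claim that $Z$ is a diffeomorphism onto $\R^2$. By \eqref{estimates} we have $x_u=\ell_0(1+O(\varepsilon^2))$, so $(u,v)\mapsto(x,v)$ is a diffeomorphism of $\R^2$. Along the diagonal, \eqref{data} gives
$$
\frac d{dv}\,x(v,v)=\ell_0\,(1+P/Q)=\ell_0\,(1+O(\varepsilon^2))\,.
$$
Therefore $x/\ell_0=v\,(1+O(\varepsilon^2))+(u-v)(1+O(\varepsilon^2))$, and so
\begin{equation}\label{far}
|u-v|\ge\frac{|v|}2-2\,\Big|\frac x{\ell_0}\Big|\,.
\end{equation}
In the coordinates $(x,v)$ we have, again by \eqref{estimates},
$$
-\frac{\partial y}{\partial v}=-\frac{\det(Z_u,Z_v)}{x_u}=\frac{\langle w,Je\rangle}{Q\cos\alpha}\ge\frac{\varepsilon^2}{C}\,\frac{1+|u-v|}{1+v^2}\,.
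$$
For fixed $x$, inequality \eqref{far} shows that the integral of the right-hand side diverges both at $v=+\infty$ and at $v=-\infty$. Hence $v\mapsto y$ is a diffeomorphism of $\R$ for every $x$, and the claim is proved.

Now put $X=-JZ$, and regard $T$ as a vector field on the Euclidean plane with position vector $X$. Then $T_u=P\,JX_u$ and $T_v=-Q\,JX_v$. So the operator $A=\nu^{-1}\nabla T+\tau J$ satisfies
$$
AX_u=k\,JX_u\,,\qquad AX_v=-k\,JX_v\,.
$$
It follows that $J^{-1}A$ has trace zero, which means that $A$ is symmetric, and that $\det A=-\tau^2-c\,\nu^2$. These two conditions are equivalent to \eqref{flat}. Lemma~\ref{converse} now provides an isometric immersion of the whole plane with angle function $\nu>0$.
\end{proof}

\begin{remark}
The planes constructed above satisfy $0<\nu\le2\varepsilon$. So the angle that they form with the fibres can be made uniformly as small as we like. When $\kappa>0$, their mean curvature is unbounded by (ii). Items (i) and (ii) both fail in the round sphere $\kappa=4\tau^2$, as one sees from a Clifford torus which is not a union of fibres of the given Hopf fibration.
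\end{remark}

\begin{example}\label{ex}
We show that (ii) fails for every $\kappa\le0$, by means of a rotational surface. For the rotational surfaces of the Heisenberg group, compare \cite{CPR}. Let $q=\sqrt{4\tau^2-\kappa}$, so that $q\ge2\tau$. Put $r=|X|$ and $W=\sqrt{1+q^2r^2}$, and define on $\R^2$ the smooth vector field
$$
T=\frac qW\,(\cos\beta\,X-\sin\beta\,JX)\,,\qquad \sin\beta=\frac{2\tau}{q}\,\frac{W}{W+1}\,,\quad 0<\beta<\frac\pi2\,.
$$
Then $\nu=1/W$, and
$$
\curl T=-\frac1r\,\frac d{dr}\Big(\frac{2\tau\,(W-1)}{q^2}\Big)=-\frac{2\tau}W\,,\qquad \det\nabla T=\frac1{2r}\,\frac{d|T|^2}{dr}=\frac{q^2}{W^4}\,.
$$
Thus \eqref{flat} holds, and Lemma~\ref{converse} gives a complete flat plane which is transverse to $\xi$. Its mean curvature $H$ satisfies
$$
2H=W\Div T=q\,(1+W^{-2})\cos\beta+q\,r\,\frac{d\cos\beta}{dr}\,.
$$
Since $r\,dW/dr\le W$ and $\cos\beta\ge\sqrt{2W+1}/(W+1)$, the last term is at most $q$ in absolute value. Hence $H$ is bounded.
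\end{example}

\end{document}
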